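\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{convention}[subsubsection]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
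\newcommand{\Fbar}{\overline{F}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Crystalline lifts in the imperfect residue field case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the complete discrete valuation field attached to a generic point of the special fibre of a $d$-dimensional variety over a $p$-adic field. We study whether torsion representations of $G_K$ have crystalline lifts. For $d=1$, we show that every $n$-dimensional mod $p$ representation lifts to a crystalline representation over the Witt vectors, with Hodge-Tate weights $0,\dots,n-1$, after an extension of the constant field and an unramified extension of degree prime to $p$. This follows from a density theorem: every unipotent $p$-adic representation of the geometric Galois group is a limit of crystalline representations of the same rank. The lifts spread out to crystalline local systems. For $d\geq 2$, the density theorem fails for every $p$, and the lifting theorem fails for $p\geq 7$.
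\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorems}

Fix a prime $p$. Integral $p$-adic Hodge theory has two basic tasks: to classify lattices in crystalline representations, and to determine which torsion representations are reductions of such lattices. For a finite extension of $\Qp$, the central result on the second task is the theorem of Emerton-Gee \cite[Thm.~1.2.2]{EG23} that every mod $p$ representation has a crystalline lift.

A local system on a $p$-adic variety gives, at each generic point of the special fibre, a Galois representation of a CDVF (complete discrete valuation field) with \emph{imperfect} residue field. The rational theory for these fields is due to Brinon \cite{Bri06}. Integral questions were taken up by Brinon-Trihan \cite{BT08} and by Gao \cite{Gao20}, who proposed them as the entry point to an integral theory of local systems. The classification problem has since been solved by prismatic methods \cite{BS23, DLMS24, GR24}, and relative $p$-adic monodromy theorems are now available \cite{DMY26, Du26}. This paper concerns the second task.

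Let $F$ be a CDVF of mixed characteristic $(0,p)$ with perfect residue field $k_F$. Let $K\supset F$ be a CDVF whose valuation extends that of $F$, and whose residue field $k$ is finitely generated over $k_F$, of transcendence degree $d$. A \emph{constant extension} of $K$ is a field $KF'$ with $F'/F$ finite. We call
$$\Delta=\Gal(\Kbar/K\Fbar)\subset G_K$$
the \emph{geometric Galois group}. Our first theorem treats the fields attached to curves.

\begin{theorem}\label{thm1} (= Thm. \ref{thmmodp})
Suppose $d=1$. Let $\FF$ be a finite field of characteristic $p$, and let $\rhobar:G_K\to\GL_n(\FF)$ be continuous. There exist a constant extension $K'/K$ and an unramified extension $K''/K'$ of degree prime to $p$, such that $\rhobar|_{G_{K''}}$ has a crystalline lift
$$\rho:G_{K''}\to\GL_n(W(\FF))$$
with Hodge-Tate weights $0,1,\dots,n-1$. If $\rhobar(\Delta)$ is a $p$-group, one can take $K''=K'$.
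\end{theorem}

\begin{rem}
\begin{enumerate}
\item There is no restriction on $p$, on $n$, or on the ramification of $\rhobar$. For $n\leq 2$ the theorem follows from Kummer theory. To our knowledge it is new for every $n\geq 3$.
\item We allow constant extensions, so the theorem does not contain that of Emerton-Gee. It concerns the part of $G_K$ which is absent when $d=0$. Indeed, $G_{K''}$ still contains the whole inertia subgroup of $\Delta$, a free pro-$p$ group of infinite rank.
\item When $d=0$, one lifts extensions by moving the Hodge-Tate weights of the constituents apart. When $d>0$, Griffiths transversality rules this out: for $j\geq 2$, a crystalline extension of $\Qp$ by $\Qp(j)$ splits over $\Delta$. So the entries of $\rhobar$ far from the diagonal cannot be lifted independently. They have to be produced by perturbing the entries next to the diagonal.
\item For lifting problems over general fields, with no crystalline condition, see \cite{KLa20, CDF24, MS26}. De Rham lifts for certain arithmetic fundamental groups are deduced from the Emerton-Gee theorem in \cite{Lif26}.
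\end{enumerate}
\end{rem}

Thm. \ref{thm1} comes from a statement modulo arbitrary powers of $p$. Let $E/\Qp$ be finite, with ring of integers $\cO$ and uniformizer $\varpi$. Let $U_n\subset\GL_n$ be the group of upper triangular unipotent matrices, and let $\chi$ be the cyclotomic character.

\begin{theorem}\label{thm2} (= Thm. \ref{thmunip})
Suppose $d=1$, and let $m\geq 1$. For every continuous $\rhobar:\Delta\to U_n(\cO/\varpi^m)$, there exist a constant extension $K'/K$ and an upper triangular crystalline representation $\rho:G_{K'}\to\GL_n(\cO)$, with diagonal $(1,\chi^{-1},\dots,\chi^{1-n})$, such that
$$\rho|_\Delta\equiv\rhobar\pmod{\varpi^m}.$$
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Thus crystalline representations are $p$-adically dense among all continuous homomorphisms $\Delta\to U_n(\cO)$. One may compare this with the lifting and density conjectures for arithmetic local systems \cite{dJ01, EK23}. On a generic algebraic curve of characteristic $0$, there are residual representations with no arithmetic lift \cite{LL24}.
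\item After a constant extension, every torsion representation of length $n$ is a quotient of a crystalline lattice with weights in $[0,n-1]$, cf. Cor. \ref{corloose}. This is a counterpart of the loose crystalline lifts of Gao-Liu \cite{GL20}.
\item The lifts in Thm. \ref{thm1} and Thm. \ref{thm2} spread out to crystalline local systems on affinoid curves, cf. Thm. \ref{thmrel}.
\end{enumerate}
\end{rem}

The hypothesis $d=1$ is sharp. In higher dimension, the obstruction applies to all lifts, crystalline or not.

\begin{theorem}\label{thm3} (= Thm. \ref{thmobs})
Suppose $d\geq 2$. Let $m=1$ if $p\geq 7$, and let $m=7$ if $p\leq 5$. There is a continuous $\rhobar:\Delta\to U_3(\mathbb Z/p^m)$ with the following property. For any $E$, and any finite extension $K'/K$ such that $K'\Fbar/K\Fbar$ is unramified, no continuous representation $G_{K'}\to\GL_3(\cO)$ is congruent to $\rhobar$ modulo $p^m$ on $\Delta\cap G_{K'}$.
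\end{theorem}

Let us describe the proof of Thm. \ref{thm2}. We add one column at a time. The key result, Thm. \ref{thmdense}, says that if $V$ is a sufficiently non-split crystalline representation with graded pieces $E(1),\dots,E(r)$, then crystalline classes over constant extensions are dense in $H^1(\Delta,V)$. This is false for each single piece $E(j)$ with $j\geq 2$. There are three ingredients.
\begin{itemize}
\item Fontaine's period $t$ and its powers are limits of algebraic numbers, by a theorem of Colmez \cite{Col12}. Multiplying a filtration parameter by such numbers moves its extension class, in the limit, into a deeper step of the flag of $V$.
\item Griffiths transversality is a system of differential equations on this parameter. Using the Cartier operator and the Artin-Hasse exponential, we show that its solutions give a dense set of classes of principal units in each graded piece.
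\item The classes of the remaining units are obtained by comparing two actions of $G_K$ which agree on $\Delta$.
\end{itemize}
The idea of relating Bloch-Kato groups in infinite extensions to the density of algebraic numbers in de Rham period rings is due to Ponsinet \cite{Pon24}, in the perfect residue field case. The proof of Thm. \ref{thm3} uses the fact that the arithmetic Sen operator grades the geometric ones \cite{Bri03}; compare \cite{Pet23}.

\begin{rem}
We leave the following questions open.
\begin{enumerate}
\item For which $\rhobar$ can one take $K''=K$ in Thm. \ref{thm1}? Our proof gives no bound for $[K':K]$.
\item When can one avoid shrinking the curve in Thm. \ref{thmrel}?
\item Does Thm. \ref{thm2} hold for other split reductive groups?
\end{enumerate}
\end{rem}

\subsection{Structure of the paper}
In \S\ref{sec2}, we normalize the base fields and recall the results of Brinon that we use. In \S\ref{sec3}, we prove two approximation results for differential forms. In \S\ref{sec4}, we construct crystalline extensions and prove that they are dense. In \S\ref{sec5}, we deduce the lifting theorems. In \S\ref{sec6}, we treat the case $d\geq 2$.

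\subsection{Some notations and conventions}

\begin{convention}
Fontaine's functors are covariant, and $\chi$ has Hodge-Tate weight $-1$. Galois cohomology is continuous cohomology. We fix a basis $\eps$ of $\Zp(1)$, with associated period $t$. Since $\Delta$ fixes $\eps$, Tate twists do not change $\Delta$-modules.
\end{convention}

\begin{notation}
For a valued field $M$, we write $\cO_M$, $\fm_M$, $\widehat M$ and $M^{\ur}$ for its ring of integers, maximal ideal, completion and maximal unramified extension. We put $C=\widehat{\Kbar}$. For a $\Qp$-algebra $A$, we put $A_E=A\otimes_{\Qp}E$, and we extend operators on $A$ by $E$-linearity. We give $M_E$ the topology defined by the lattice $\cO_M\otimes_{\Zp}\cO$.
\end{notation}

\section{Base fields and Fontaine modules}\label{sec2}

This section collects the standard facts used later, and fixes the topology on the cohomology of $\Delta$.

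\subsection{Notations of base fields}\label{sec21}

Put $L=K\Fbar$. We say that $K/F$ is \emph{adapted} if a uniformizer of $F$ is a uniformizer of $K$, and $k_F$ is algebraically closed in $k$. The field $\bigcap_a k^{p^a}$ is finite over $k_F$. So Epp's theorem \cite{Epp73}, \cite[Tag 09F9]{Sta} shows that $KF'/F'$ is adapted for some finite $F'/F$. Our theorems are insensitive to constant extensions, so \emph{we assume from now on that $K/F$ is adapted}.

For every finite $F'/F$, we then have $\cO_{KF'}=\cO_K\otimes_{\cO_F}\cO_{F'}$, and $KF'/F'$ is adapted. In particular, $\Gal(L/K)=G_F$ and $L^\times=\Fbar^\times\cO_L^\times$. The inertia group $I_F\subset G_F$ acts trivially on the residue field of $L$.

Fix $z_1,\dots,z_d\in\cO_K^\times$ lifting a separating transcendence basis of $k/k_F$. Their residues form a $p$-basis of $k$. Put $F_0=W(k_F)[1/p]$. Let $K_0\subset K$ be the unramified extension of the closure of $F_0(z_1,\dots,z_d)$ with residue field $k$. Then $K=K_0\otimes_{F_0}F$. Let $\varphi$ be the Frobenius lift on $K_0$ with $\varphi(z_i)=z_i^p$. For a constant extension $K'$, we define $K'_0$ using the same $z_i$.

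\emph{Until the end of \S\ref{sec5}, we assume $d=1$.} Write $z=z_1$ and $\partial=z\,d/dz$. The derivation $\partial$ extends to an $\Fbar$-linear derivation of $L$, and $\partial\varphi=p\varphi\partial$ on $K_0$.

\begin{notation}\label{notdagger}
Consider the non-empty affine open subsets of the smooth projective curve with function field $k$, on which $z$ is an invertible \'etale coordinate. Each lifts to a $p$-adically complete subring $R\subset\cO_{K_0}$, which is $p$-completely \'etale over $W(k_F)\langle z^{\pm1}\rangle$ and stable under $\varphi$ and $\partial$. Put
$$K_0^\dagger=\bigcup_R R[1/p],\qquad K^\dagger=K_0^\dagger\otimes_{F_0}F.$$
These are henselian valued fields with completions $K_0$ and $K$. We keep track of them only in order to spread out our lifts in \S\ref{sec53}.
\end{notation}

\subsection{Fontaine rings and Fontaine modules}\label{sec22}

Let $B^+$ be the usual de Rham period ring of the perfectoid field $C$, a complete discrete valuation ring with uniformizer $t$. Let $B_e\subset B^+[1/t]$ be the ring of Frobenius invariants in the usual crystalline period ring of $C$.

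Let $\bcris\subset\bdr$ be Brinon's period rings with connection \cite[\S2]{Bri06}, \cite[\S2]{Gao20}. We recall that
$$\bdr^+=B^+[[z-[z^\flat]]],\qquad \bdr=\bdr^+[1/t],\qquad \bcris^{\varphi=1,\partial=0}=B_e.$$
The ring $\bdr^+$ is a local $\Kbar$-algebra with residue field $C$, and it does not change under finite extensions of $K$. If $\fm$ is its maximal ideal, then $\Fil^i\bdr=\sum_{a\geq0}t^{i-a}\fm^a$, and
\begin{equation}\label{eqfil}
B^+[1/t]\cap\Fil^i\bdr=t^iB^+.
\end{equation}
The two embeddings of $\Qpbar$ in $\bdr^+$, through $\Kbar$ and through $B^+$, agree modulo $\fm$. Hence they are equal.

A \emph{Fontaine module} is a finite dimensional $K_0$-vector space $D_0$ equipped with:
\begin{itemize}
\item a semi-linear Frobenius $\varphi$ whose linearization is bijective;
\item a quasi-nilpotent connection $\partial$ such that $\partial\varphi=p\varphi\partial$;
\item a finite decreasing filtration on $D=K\otimes_{K_0}D_0$ such that $\partial\Fil^iD\subset\Fil^{i-1}D$.
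\end{itemize}
Weak admissibility is defined as usual, using sub-objects stable under $\varphi$ and $\partial$. It is stable under extensions.

\begin{theorem}\label{thmbrinon}
\cite[Thm.~4.34]{Bri06}, cf. \cite[\S2.4]{Gao20}.
The functor $\Dcris$ is an exact tensor equivalence from crystalline representations of $G_K$ to weakly admissible Fontaine modules. A quasi-inverse is
$$D_0\mapsto(\bcris\otimes_{K_0}D_0)^{\varphi=1,\partial=0}\cap\Fil^0(\bdr\otimes_KD).$$
\end{theorem}

We also use that the comparison isomorphisms for a crystalline representation respect Frobenius, connections and filtrations.

\subsection{Cohomology of the geometric Galois group}

\begin{lemma}\label{lemcd}
We have $\mathrm{cd}_p\Delta\leq1$. If $T\to T'$ is a surjection of finitely generated $\cO$-modules with continuous $\Delta$-action, then $H^1(\Delta,T)\to H^1(\Delta,T')$ is surjective.
\end{lemma}

\begin{proof}
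The algebraic closure of $\Fbar(z)$ in the henselian field $L$ is henselian and dense in $L$. By Krasner's lemma its absolute Galois group is $\Delta$. So Tsen's theorem gives the first claim.

Let $T''$ be the kernel of $T\to T'$. The groups $H^2(\Delta,T''/p^a)$ vanish, and the groups $H^1(\Delta,T''/p^a)$ have surjective transition maps. Hence $H^2(\Delta,T'')=0$.
\end{proof}

Let $V$ be an $E$-representation of $G_K$ with stable lattice $T$. We give $H^1(\Delta,V)=H^1(\Delta,T)[1/p]$ the seminorm whose unit ball is the image of $H^1(\Delta,T)$. The topology is independent of $T$. The group $G_F=G_K/\Delta$ acts by isometries.

\begin{notation}\label{notexp}
Let $\kappa:L^\times\to H^1(\Delta,E(1))$ be the Kummer map. It kills $\Fbar^\times$, it takes values in the unit ball, and the $E$-span of its image is dense. For $f\in L$, put
$$\Exp(f)=p^{-a}\kappa(\exp(p^af)),\qquad a\gg0.$$
This extends to an $E$-linear map $\Exp:L_E\to H^1(\Delta,E(1))$. It is continuous, since it sends $p^2\cO_L\otimes\cO$ into the unit ball. For $u\in1+\fm_L$, we have $\kappa(u)=\Exp(\log u)$.
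\end{notation}

\section{Logarithmic differentials}\label{sec3}

The subspace $\partial K$ is not dense in $K$, because exact forms have no residues. In this section, we show that this defect disappears, in two senses, after dividing by a suitable logarithmic derivative.

\subsection{Frobenius traces}

\begin{notation}
We have $\cO_{K_0}=\bigoplus_{0\leq i<p}z^i\varphi(\cO_{K_0})$. Define $\psi$ on $K_0$ by $\psi(\sum z^i\varphi(a_i))=a_0$. For $N\geq0$, put $K^{(N)}=\varphi^N(K_0)\otimes_{F_0}F$, so that
$$\cO_K=\bigoplus_{0\leq i<p^N}z^i\cO_{K^{(N)}}.$$
Let $P_N:K\to K^{(N)}$ be the projection onto the summand $i=0$. It is $K^{(N)}$-linear, it preserves $\cO_K$, and it equals $\varphi^N\psi^N$ on $K_0$. These operators are compatible with constant extensions.

We write $O(p^N)$ for a sequence $p^Nr_N$, with $(r_N)$ bounded in $K_E$.
\end{notation}

\begin{lemma}\label{lemtrace}
\begin{enumerate}
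\item We have $\psi\partial=p\partial\psi$, $P_N\partial=\partial P_N$, and $\partial\cO_{K^{(N)}}\subset p^N\cO_{K^{(N)}}$.
\item We have $\Ker P_N\subset\partial K$.
\item Each ring $R$ in Notation \ref{notdagger} is stable under $\psi$, and $R\cap\Ker\psi\subset\partial R$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three follow from the formula
$$\partial(z^i\varphi^N(a))=z^i\varphi^N(ia+p^N\partial a),\qquad a\in K_0.$$
For (2), the operator $i+p^N\partial$ is invertible on $K_0$ when $0<i<p^N$, by a geometric series. For (3), we have $R=\bigoplus_{0\leq i<p}z^i\varphi(R)$, and $i+p\partial$ is invertible on $R$ when $0<i<p$.
\end{proof}

\begin{defn}
An element $b\in K_E$ is \emph{logarithmic} if it is a finite sum
$$b=\sum_i\alpha_i\frac{\partial u_i}{u_i}+\partial a,\qquad\alpha_i\in E,\quad u_i\in\cO_{K_0}^\times,\quad a\in K_E.$$
\end{defn}

\begin{lemma}\label{lembinf}
Let $b$ be logarithmic.
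\begin{enumerate}
\item There is a unique $b_\infty\in K_{0,E}$ such that $P_Nb=\varphi^N(b_\infty)+O(p^N)$. It is $E$-linear in $b$, and $\psi b_\infty=b_\infty$. We have $(1+\partial a)_\infty=1$ for all $a\in K_E$.
\item Suppose $b_\infty\neq0$. Then $b_\infty$ and $b$ are invertible. For $N\gg0$, the elements $P_Nb$ are invertible, and their inverses are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Uniqueness holds because $\varphi$ is an isometry. For $b=\partial a$, take $b_\infty=0$, by Lem. \ref{lemtrace}(1). For $b=\partial u/u$, put
\begin{equation}\label{eqyu}
y_u=p^{-1}\log(\varphi(u)/u^p)\in\cO_{K_0}.
\end{equation}
Then $\varphi b-b=\partial y_u$. Applying $\psi^{N+1}$ gives
$$\psi^Nb-\psi^{N+1}b=p^{N+1}\partial\psi^{N+1}y_u.$$
So $b_\infty=\lim_N\psi^Nb$ has the required properties. The case $u=z$ gives the last claim.

(2) The ring $K_{0,E}$ is a finite product of fields. Its idempotents lie in $F_{0,E}$, because $F_0$ is algebraically closed in $K_0$. Since $(F_{0,E})^{\varphi=1}=E$, Frobenius permutes the primitive idempotents transitively. If $\iota$ is one of them and $\varphi(\iota)b_\infty=0$, then $\iota b_\infty=\psi(\varphi(\iota)b_\infty)=0$. So if one component of $b_\infty$ vanishes, they all do. Hence $b_\infty$ is invertible.

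The inverses of $\varphi^N(b_\infty)$ are bounded, so (1) gives the claim on $P_Nb$. Finally, the idempotents of $K_E$ lie in $F_E$, and $P_N$ is $F_E$-linear. An idempotent killing $b$ therefore kills every $P_Nb$, and must be zero.
\end{proof}

We call $b$ \emph{non-degenerate} if it is logarithmic and $b_\infty\neq0$. This property is preserved by constant extensions.

\subsection{Two approximation results}

\begin{prop}\label{propapprox1}
If $b$ is non-degenerate, then $\partial(b^{-1}\partial K_E)$ is dense in $\partial K_E$.
\end{prop}

\begin{proof}
Let $f\in K_E$. For $N\gg0$, put $f_N=P_N(fb)/P_N(b)\in K^{(N)}_E$. These elements are bounded by Lem. \ref{lembinf}, so $\partial f_N=O(p^N)$. We have $P_N((f-f_N)b)=0$, so $f-f_N\in b^{-1}\partial K_E$ by Lem. \ref{lemtrace}(2). Finally, $\partial(f-f_N)$ tends to $\partial f$.
\end{proof}

\begin{lemma}\label{lemcartier}
The $\Fbar$-vector space spanned by $\partial L$ and the elements $\partial u/u$, where $u\in\cO_{K'_0}^\times$ and $K'$ runs over the constant extensions, is dense in $L$.
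\end{lemma}

\begin{proof}
It suffices to approximate a given $h\in\cO_{K_0}$, as we may replace $K$ by a constant extension. Modulo $p$, the operator $\psi$ is the Cartier operator, acting on forms $\bar h\,dz/z$.

On the smooth projective curve over $\overline{k}_F$ attached to $k$, this form lies in a finite dimensional space of forms with bounded poles, stable under the Cartier operator. Such a space is the sum of a part on which the operator is nilpotent, and a part spanned by fixed vectors. The fixed forms are the forms $d\bar u/\bar u$.

So after an unramified constant extension, we can write
$$h=\sum_i\beta_i\frac{\partial u_i}{u_i}+h',\qquad\beta_i\in W(k_F),\quad u_i\in\cO_{K_0}^\times,$$
with $P_Nh'\in p\cO_{K_0}$ for some $N$. By Lem. \ref{lemtrace}(2), we have $h'-P_Nh'\in\partial K$. This approximates $h$ modulo $p\cO_{K_0}$. Repeat the argument with $p^{-1}P_Nh'$.
\end{proof}

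\begin{prop}\label{propapprox2}
If $b$ is non-degenerate, then $\Exp(b^{-1}\partial L_E)$ is dense in $\Exp(L_E)$.
\end{prop}

\begin{proof}
Let $Y$ be the closure of $\Exp(b^{-1}\partial L_E)$ in $H^1(\Delta,E(1))$, and let $\cN=\Exp^{-1}(Y)$. This is a closed $E$-subspace of $L_E$ containing $b^{-1}\partial L_E$. We must show $\cN=L_E$. By Lem. \ref{lemcartier}, after renaming $K$, it suffices to prove
$$\beta b^{-1}h\in\cN\qquad\text{for }\beta\in\Fbar,\quad h=\partial u/u,\quad u\in\cO_{K_0}^\times.$$

Put $v=h_\infty/b_\infty\in K_{0,E}$. By Lem. \ref{lembinf},
$$P_N(\varphi^N(v)b-h)=\varphi^N(v)P_Nb-P_Nh=O(p^N).$$
Hence Lem. \ref{lemtrace}(2) gives
\begin{equation}\label{eqphiv}
b^{-1}h=\varphi^N(v)+g_N+p^Nr_N,\qquad g_N\in b^{-1}\partial K_E,
\end{equation}
for all $N\geq0$, with $(r_N)$ bounded. The sequence $(g_N)$ is then bounded as well.

Choose $c\in\fm_{\Fbar}$ with $\sum_{N\geq0}c^{p^N}/p^N=\beta$. This is possible because the Artin-Hasse exponential is a bijection $\fm_{\Fbar}\to1+\fm_{\Fbar}$, and $\log:1+\fm_{\Fbar}\to\Fbar$ is surjective. Multiply \eqref{eqphiv} by $c^{p^N}/p^N$ and sum over $N$. All series converge in $K(c)_E$, and we get
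\begin{equation}\label{eqAH}
\beta b^{-1}h\equiv\sum_{N\geq0}\frac{\varphi^N(v)c^{p^N}}{p^N}+\sum_{N\geq0}c^{p^N}r_N\pmod{\cN}.
\end{equation}

The second sum is bounded independently of $c$. For the first, the Dieudonn\'e-Dwork lemma shows that
$$\exp\Big(\sum_{N\geq0}\varphi^N(w)X^{p^N}/p^N\Big)\in1+X\cO_{K_0}[[X]]\qquad\text{for }w\in\cO_{K_0}.$$
So $\sum\varphi^N(w)c^{p^N}/p^N$ is the logarithm of a principal unit, and its image under $\Exp$ lies in the unit ball. Now $v$ is a fixed $E$-linear combination of such elements $w$. Thus $\Exp$ of the right hand side of \eqref{eqAH} is bounded independently of $c$.

It follows that the distance from $\Exp(\beta b^{-1}h)$ to $Y$ is bounded independently of $\beta$. Replacing $\beta$ by $p^{-a}\beta$ and letting $a\to\infty$, we see that this distance is zero.
\end{proof}

\section{Crystalline extensions}\label{sec4}

In \S\ref{sec41}, we introduce the representations which occur in the induction, and parametrize their crystalline extensions. In \S\ref{sec42}, we produce two families of such extensions. In \S\ref{sec43}, we prove the density theorem.

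\subsection{Flag representations}\label{sec41}

Let $V$ be a crystalline $E$-representation of $G_K$ of rank $r\geq1$, with a stable flag
$$V=V_1\supset V_2\supset\dots\supset V_r\supset V_{r+1}=0$$
and identifications $V_j/V_{j+1}=E(j)$. Put $D_0=\Dcris(V)$ and $D=K\otimes_{K_0}D_0$. The module $\Dcris(E(j))$ is generated by $d_j=t^{-j}\eps^j$, which satisfies $\varphi d_j=p^{-j}d_j$ and $\partial d_j=0$.

By exactness, $\Fil^{-j}(K\otimes\Dcris(V_j))$ maps isomorphically onto $K_Ed_j$. Let $e_j$ be its element lifting $d_j$. Then $e_1,\dots,e_r$ is a $K_E$-basis of $D$, and
$$\Fil^{-j}D=\bigoplus_{i\leq j}K_Ee_i.$$
By Griffiths transversality, $\partial e_j$ lies in $\Fil^{-j-1}(K\otimes\Dcris(V_{j+1}))$. So there are $b_1,\dots,b_{r-1}\in K_E$ with $\partial e_j=b_je_{j+1}$, and $\partial e_r=0$. Therefore
\begin{equation}\label{eqdx}
\partial\Big(\sum_{j=1}^rf_je_j\Big)=(\partial f_1)e_1+\sum_{j=1}^{r-1}(\partial f_{j+1}+b_jf_j)e_{j+1}.
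\end{equation}

\begin{defn}\label{defflag}
A \emph{flag representation} is such a $V$, together with a $K^\dagger_{0,E}$-submodule $D_0^\dagger\subset D_0$ such that:
\begin{enumerate}
\item $D_0^\dagger$ has a basis whose $j$-th member lies in $\Dcris(V_j)$ and lifts $d_j$;
\item $D_0^\dagger$ is stable under $\varphi$ and $\partial$;
\item $D^\dagger=K^\dagger\otimes_{K_0^\dagger}D_0^\dagger$ contains $e_1,\dots,e_r$.
\end{enumerate}
It is \emph{non-degenerate} if $b_1,\dots,b_{r-1}$ are non-degenerate.
\end{defn}

The $e_j$ then form a basis of $D^\dagger$, and $b_j\in K_E^\dagger$. In the non-degenerate case, $b_j$ is a unit of $K_E^\dagger$, by Lem. \ref{lembinf} and because $K_E^\dagger$ is a product of fields. Non-degenerate flag representations remain so over constant extensions. If $2\leq j\leq r$, then $(V_{j-1}/V_{j+1})(2-j)$ is again a flag representation, with coefficient $b_{j-1}$.

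\begin{construction}\label{constriple}
Let $V$ be a flag representation. Let $\cT_K(V)$ be the $E$-vector space of triples $\tau=(y,\omega,x)\in D_0^\dagger\times D_0^\dagger\times D^\dagger$ such that
\begin{align}
\omega-p\varphi\omega+\partial y&=0,\label{eqt1}\\
\omega+\partial x&=b(\tau)e_1\quad\text{for a logarithmic element }b(\tau)\in K_E.\label{eqt2}
\end{align}
Given $\tau$, put $\widetilde D_0=D_0\oplus K_{0,E}\,s$, with
$$\varphi s=s+y,\qquad\partial s=\omega.$$
Filter $\widetilde D=D\oplus K_E(s+x)$ as a direct sum, with $s+x$ in degree $0$.

Equation \eqref{eqt1} says that $\partial\varphi s=p\varphi\partial s$, and \eqref{eqt2} gives Griffiths transversality. The connection is an iterated extension of trivial ones, so it is quasi-nilpotent. Thus $\widetilde D_0$ is a Fontaine module, and it is an extension of weakly admissible ones. By Thm. \ref{thmbrinon}, it comes from a crystalline extension
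$$0\to V\to W_\tau\to E\to0.$$

Let $\cl(\tau)\in H^1(G_K,V)$ be its class. Addition of triples corresponds to the Baer sum, and the construction is functorial in $V$. So $\cl$ is $E$-linear. It is also compatible with constant extensions.

Finally, $W_\tau(1)$ is a flag representation of rank $r+1$, with coefficients $b(\tau),b_1,\dots,b_{r-1}$. It is non-degenerate if $V$ is non-degenerate and $b(\tau)_\infty\neq0$.
\end{construction}

\subsection{Two families of extensions}\label{sec42}

Let $V$ be a non-degenerate flag representation of rank $r$. The first family consists of extensions which are split apart from the filtration.

\begin{notation}
Put $Z_K(V)=\{x\in D^\dagger:\partial x\in\Fil^{-1}D\}$. By \eqref{eqdx}, an element $x=\sum f_je_j$ of $D^\dagger$ lies in $Z_K(V)$ if and only if
\begin{equation}\label{eqZ}
f_j=-b_j^{-1}\partial f_{j+1},\qquad1\leq j<r.
\end{equation}
In particular, $f_r\in K_E^\dagger$ can be chosen freely. For such $x$, we have $(0,0,x)\in\cT_K(V)$, with $b=\partial f_1$.

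Put $Q=t^{-r}B^+/B^+$. By \eqref{eqfil}, it is a submodule of $\bdr/\Fil^0\bdr$. The fundamental exact sequence gives an exact sequence of Banach representations
$$0\to\Qp\to B_e\cap t^{-r}B^+\to Q\to0.$$
Tensoring with $V$ over $\Qp$, we get a connecting map
$$\delta:(Q\otimes V)^\Delta\to H^1(\Delta,V).$$
The map $\delta$ is continuous. Indeed, a small element has a small lift $\beta$ by the open mapping theorem. Since the compact group $\Delta$ acts equicontinuously, the cocycle $\sigma\mapsto\sigma\beta-\beta$ is then uniformly small.
\end{notation}

\begin{lemma}\label{lemexp}
\begin{enumerate}
\item Let $x\in Z_K(V)\subset\bdr\otimes V$, and let $[x]$ be its image in $(\bdr/\Fil^0)\otimes V$. Then $[x]\in(Q\otimes V)^\Delta$, and $\cl(0,0,x)|_\Delta=\delta[x]$.
\item For $V=E(1)$ and $f\in K_E$, we have $[fd_1]\in(Q\otimes V)^\Delta$ and $\delta[fd_1]=\Exp(f)$.
\end{enumerate}
\end{lemma}

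\begin{proof}
(1) For $\tau=(0,0,x)$, we have
$$(\bcris\otimes\widetilde D_0)^{\varphi=1,\partial=0}=(B_e\otimes V)\oplus(B_e\otimes E)s.$$
So a lift of $1\in E$ to $W_\tau$ has the form $s+\beta$ with $\beta\in B_e\otimes V$, and $\cl(\tau)$ is represented by $\sigma\mapsto\sigma\beta-\beta$. The condition that $s+\beta$ lies in $\Fil^0$ says that $\beta-x\in\Fil^0\bdr\otimes V$. As $x\in\Fil^{-r}D$, it follows from \eqref{eqfil} that $\beta\in(B_e\cap t^{-r}B^+)\otimes V$. Its image in $Q\otimes V$ is $[x]$.

(2) By linearity, we may assume $f=\log u$ with $u\in1+p^2\cO_K$. Choose a compatible system $u^\flat$ of $p$-power roots of $u$. Then $t^{-1}\log[u^\flat]\in B_e$, and $\log[u^\flat]\equiv f\pmod{\fm}$. So $\log[u^\flat]\,d_1$ lifts $[fd_1]$. Its coboundary is the Kummer cocycle of $u$.
\end{proof}

The second family lifts Kummer classes of units, up to principal units.

\begin{lemma}\label{lemunit}
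Let $u\in\cO_{K_0^\dagger}^\times$. There exist $\tau_u\in\cT_K(V)$ and $f\in K_E$ such that $b(\tau_u)=\partial u/u+\partial f$, and such that the image of $\cl(\tau_u)$ in $H^1(\Delta,E(1))$ is $\kappa(u)+\Exp(f)$.
\end{lemma}

\begin{proof}
We first compute the Fontaine module of the Kummer extension of $u$. Let $c_u$ be the Kummer cocycle attached to $u^\flat$. The extension has a basis $\eps,w$ with $\sigma w=w+c_u(\sigma)\eps$. The element
$$s=w-\log([u^\flat]/u)\,d_1$$
has coefficients in $\bcris$, is $G_K$-invariant, and lies in $\Fil^0$. It satisfies $\varphi s=s+y_ud_1$ and $\partial s=(\partial u/u)d_1$, with $y_u$ as in \eqref{eqyu}. So the Kummer class of $u$ is the class of
\begin{equation}\label{eqkummer}
\big(y_ud_1,\ (\partial u/u)d_1,\ 0\big)\in\cT_K(E(1)).
\end{equation}

Next we lift the first two entries to a solution $(y,\omega)$ of \eqref{eqt1}. By d\'evissage along the flag, it suffices to show that, for $j\geq2$, the map
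$$(a,h)\mapsto h-p^{1-j}\varphi h+\partial a$$
from $K^\dagger_{0,E}\times K^\dagger_{0,E}$ to $K^\dagger_{0,E}$ is surjective. Let $g\in R[1/p]_E$, and put
$$h=-\sum_{i\geq1}p^{(j-1)i}\psi^ig\in R[1/p]_E.$$
Then $\psi h-p^{1-j}h=\psi g$. So $g-h+p^{1-j}\varphi h$ is killed by $\psi$, and it has the form $\partial a$ by Lem. \ref{lemtrace}(3).

Finally, write $\omega=\sum\omega_je_j$, so that $\omega_1=\partial u/u$. Put $f_r=0$, and define
$$f_j=-b_j^{-1}(\omega_{j+1}+\partial f_{j+1}),\qquad j=r-1,\dots,1.$$
Let $x=\sum f_je_j$. By \eqref{eqdx}, we have $\omega+\partial x=(\partial u/u+\partial f_1)e_1$. So $\tau_u=(y,\omega,x)$ lies in $\cT_K(V)$. Its image in $\cT_K(E(1))$ is the sum of \eqref{eqkummer} and $(0,0,f_1d_1)$. Take $f=f_1$ and apply Lem. \ref{lemexp}.
\end{proof}

\subsection{The density theorem}\label{sec43}

Let $\cA(V)\subset H^1(\Delta,V)$ be the set of classes $\cl(\tau)|_\Delta$, where $\tau\in\cT_{K'}(V)$ and $K'$ runs over the constant extensions. It is an $E$-subspace. By transport of structure, it is stable under $G_F$.

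\begin{theorem}\label{thmdense}
If $V$ is a non-degenerate flag representation, then $\cA(V)$ is dense in $H^1(\Delta,V)$.
\end{theorem}

\begin{proof}
For $0\leq j\leq r$, let $\Lambda_j$ be the space of continuous $E$-linear forms on $H^1(\Delta,V)$ which vanish on $\cA(V)$ and on the image of $H^1(\Delta,V_{j+1})$. It is stable under $G_F$. By the Hahn-Banach theorem over $E$, it suffices to show that $\Lambda_r=0$.

Clearly $\Lambda_0=0$. Let $1\leq j\leq r$, suppose $\Lambda_{j-1}=0$, and let $\lambda\in\Lambda_j$. By Lem. \ref{lemcd}, $\lambda$ factors through a continuous form on $H^1(\Delta,V/V_{j+1})$, which we also denote by $\lambda$. Define the continuous form
$$\lambda_j:H^1(\Delta,E(1))\xrightarrow{\otimes\eps^{j-1}}H^1(\Delta,E(j))\to H^1(\Delta,V/V_{j+1})\xrightarrow{\lambda}E.$$
If $\lambda_j=0$, then $\lambda\in\Lambda_{j-1}=0$. So $\lambda\mapsto\lambda_j$ is injective on $\Lambda_j$, and we must show $\lambda_j=0$.

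\medskip
\textbf{Step 1:} \emph{$\lambda_j$ vanishes on $\Exp(L_E)$.}

Let $K'$ be a constant extension, and let $x=\sum f_ie_i\in Z_{K'}(V)$. For $c\in\Qpbar$, we have $cx\in Z_{K'(c)}(V)$. Moreover $[cx]=c[x]$, where $c$ acts on $Q$ through $B^+$, by \S\ref{sec22}. So Lem. \ref{lemexp}(1) gives $\lambda(\delta(c[x]))=0$.

By Colmez \cite{Col12}, $\Qpbar$ is dense in the de Rham period ring $B_{\mathrm{dR}}^+$ of $\mathbb C_p$ for its canonical topology. In particular, $t^{j-1}$ is a limit of elements of $\Qpbar$ in the Banach algebra $B^+/t^r$. Since $\delta$ and $\lambda$ are continuous,
$$\lambda(\delta(t^{j-1}[x]))=0.$$
Now project to $V/V_{j+1}$. The $e_i$ with $i>j$ map to zero, $e_j$ maps to $d_j$, and $t^{j-1}e_i$ lies in $\Fil^0$ for $i<j$. So $t^{j-1}[x]$ maps to $[f_jd_1]\otimes\eps^{j-1}$. By Lem. \ref{lemexp}(2),
\begin{equation}\label{eqkill}
\lambda_j(\Exp f_j)=0.
\end{equation}

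Let $X_i\subset K'_E$ be the set of coordinates $f_i$ of elements of $Z_{K'}(V)$. By \eqref{eqZ}, $X_r$ is dense in $K'_E$, and $X_i=b_i^{-1}\partial X_{i+1}$ for $i<r$. By Prop. \ref{propapprox1} and descending induction, $\partial X_i$ is dense in $\partial K'_E$ for every $i$. So if $j<r$, then $X_j$ is dense in $b_j^{-1}\partial K'_E$.

We now let $K'$ vary in \eqref{eqkill}. If $j=r$, we obtain the claim directly. If $j<r$, we see that $\lambda_j$ vanishes on $\Exp(b_j^{-1}\partial L_E)$, and the claim follows from Prop. \ref{propapprox2}.

\medskip
\textbf{Step 2:} \emph{$\lambda$ is invariant under $J=I_F\cap\Ker\chi$.}

Let $\sigma\in J$ and $u\in L^\times$. By \S\ref{sec21}, we have $\sigma(u)/u\in\Fbar^\times(1+\fm_L)$. So $\sigma\kappa(u)-\kappa(u)\in\Exp(L_E)$. By Step 1 and the density of the span of $\kappa(L^\times)$, we get $\lambda_j\circ\sigma=\lambda_j$. As $\sigma$ fixes $\eps$, this says that $(\lambda\circ\sigma)_j=\lambda_j$. By the injectivity noted above, $\lambda\circ\sigma=\lambda$.

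\medskip
\textbf{Step 3:} \emph{$\lambda_j(\kappa(u))=0$ for every constant extension $K'$ and every unit $u$ of the ring of integers of $K_0'^{\dagger}$.}

If $j=1$, this follows from Lem. \ref{lemunit} and Step 1, because $\lambda$ vanishes on $\cA(V)$.

Suppose $j\geq2$, and put $S=(V_{j-1}/V_{j+1})(2-j)$. This is a non-degenerate flag representation of rank $2$. Using $\eps$, we pull $\lambda$ back to a form $\mu$ on $H^1(\Delta,S)$. It is $J$-invariant by Step 2. Consider the endomorphism
$$N:S\to E(1)\xrightarrow{\otimes\eps}E(2)\to S.$$
It satisfies $N^2=0$ and $\sigma N=\chi(\sigma)N\sigma$ for $\sigma\in G_K$.

Let $c:G_F\to\Zp$ be a Kummer cocycle of the constant $1+p^2$. Let $S'$ be the space $S$ with the new action
$$\sigma\ast v=(1+c(\sigma)N)\sigma v,\qquad\sigma\in G_K.$$
The extension class of $S'(-1)$ is that of $S(-1)$ plus the Kummer class of $1+p^2$. The triple \eqref{eqkummer} of this constant has $b=0$. So $S'$ is also a non-degenerate flag representation.

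Apply Lem. \ref{lemunit} to $S'$ over $K'$, and restrict the resulting class to $\Delta$. As $S'=S$ as $\Delta$-modules, we obtain $\eta\in H^1(\Delta,S)$, whose image in $H^1(\Delta,E(1))$ is $\kappa(u)+\Exp(f)$ for some $f\in K'_E$. It is invariant under $G_{F'}=\Gal(L/K')$ for the new action. In terms of the old action, this means
\begin{equation}\label{eqtwo}
\eta=\sigma\eta+c(\sigma)\,\sigma N\eta,\qquad\sigma\in J\cap G_{F'}.
\end{equation}

There exists $\sigma\in J\cap G_{F'}$ with $c(\sigma)\neq0$. Otherwise $c|_{I_{F'}}$ would be inflated from the open subgroup $\chi(I_{F'})\subset\Zp^\times$, whose first cohomology with values in $\Zp(1)$ is finite. A non-trivial power of $1+p^2$ would then be infinitely $p$-divisible in the discretely valued field $F'^{\ur}$, which is impossible.

For this $\sigma$, apply $\mu$ to \eqref{eqtwo}. Since $\mu$ is $J$-invariant, we get $\mu(N\eta)=0$. But
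$$\mu(N\eta)=\lambda_j(\kappa(u)+\Exp f)=\lambda_j(\kappa(u))$$
by Step 1. This proves Step 3.

\medskip
The units in Step 3 surject onto the multiplicative group of the residue field of $L$. Together with $\Fbar^\times$ and $1+\fm_L$, they generate $L^\times$. So Steps 1 and 3 show that $\lambda_j$ vanishes on $\kappa(L^\times)$. Hence $\lambda_j=0$.
\end{proof}

\section{Crystalline lifts}\label{sec5}

We first lift unipotent representations. We then treat arbitrary torsion representations, and finally pass from fields to curves.

\subsection{Unipotent representations}

\begin{theorem}\label{thmunip}
Let $\rhobar:\Delta\to U_n(\cO/\varpi^m)$ be continuous. There exist a constant extension $K'$ and an upper triangular crystalline representation $\rho:G_{K'}\to\GL_n(\cO)$, with diagonal $(1,\chi^{-1},\dots,\chi^{1-n})$, such that $\rho|_\Delta\equiv\rhobar\pmod{\varpi^m}$. Moreover, we can arrange that $\rho\otimes\chi^n$ is a non-degenerate flag representation.
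\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\geq2$. Apply the induction hypothesis to the upper left block of size $n-1$, twist by $\chi^{n-1}$, and rename $K$. We obtain a lattice $T=\cO^{n-1}$ in a non-degenerate flag representation $V$. The last column of $\rhobar$ is a cocycle $\bar c:\Delta\to T/\varpi^m$.

By Lem. \ref{lemcd}, the class of $\bar c$ lifts to $H^1(\Delta,T)$. Coboundaries also lift, so $\bar c$ is the reduction of a cocycle $c:\Delta\to T$. By Thm. \ref{thmdense}, there exist a constant extension $K'$ and $\tau\in\cT_{K'}(V)$ such that
\begin{equation}\label{eqclose}
\cl(\tau)|_\Delta-[c]\ \text{ lies in the image of }\ \varpi^mH^1(\Delta,T).
\end{equation}
The triple $\tau_z$ of Lem. \ref{lemunit} has $b(\tau_z)_\infty=1$. If $b(\tau)_\infty=0$, replace $\tau$ by $\tau+p^a\tau_z$ with $a\gg0$. This preserves \eqref{eqclose}, so we may assume $b(\tau)_\infty\neq0$.

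Choose a cocycle $c':G_{K'}\to V$ representing $\cl(\tau)$. By \eqref{eqclose}, after changing $c'$ by a coboundary, $c'|_\Delta-c$ takes values in $\varpi^mT$. The set
$$\{\sigma\in G_{K'}:c'(\sigma)\in T\}$$
is an open subgroup containing $\Delta$. So after a further constant extension, $c'$ takes values in $T$.

The cocycle $c'$ now defines an extension $\widetilde T$ of $\cO$ by $T$. It is a lattice in $W_\tau$, and $\Delta$ acts on $\widetilde T/\varpi^m$ by $\rhobar$. By Construction \ref{constriple}, $W_\tau(1)$ is a non-degenerate flag representation. So $\widetilde T(1-n)$ has all the required properties.
\end{proof}

\subsection{Arbitrary torsion representations}

\begin{theorem}\label{thmmodp}
Let $\rhobar:G_K\to\GL_n(\FF)$ be continuous. There exist a constant extension $K'/K$ and an unramified extension $K''/K'$ of degree prime to $p$, such that $\rhobar|_{G_{K''}}$ has a crystalline lift to $\GL_n(W(\FF))$ with Hodge-Tate weights $0,\dots,n-1$. If $\rhobar(\Delta)$ is a $p$-group, one can take $K''=K'$.
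\end{theorem}

\begin{proof}
After a constant extension, we have $\rhobar(G_K)=\rhobar(\Delta)$; call this group $G$. Let $M/K$ be the splitting field. By Epp's theorem applied to $M$, we may also assume that $M/K$ has ramification index $1$. Its inertia group is then a normal $p$-subgroup of $G$, so it lies in any Sylow $p$-subgroup $P$. Thus $K_1=M^P$ is unramified over $K$, of degree prime to $p$. It is linearly disjoint from $L$.

After conjugation, $P\subset U_n(\FF)$. Apply Thm. \ref{thmunip} to $K_1$, with $\cO=W(\FF)$ and $m=1$. We get a crystalline representation whose reduction agrees with $\rhobar$ on the geometric Galois group of $K_1$. The two therefore agree on an open subgroup containing it, that is, over some $K''=K_1F'$. Take $K'=KF'$. If $G$ is a $p$-group, then $K_1=K$.
\end{proof}

\begin{cor}\label{corloose}
Let $\overline T$ be an $\cO$-module of finite length $n$ with a continuous action of $G_K$. Over some constant extension, $\overline T$ is a quotient of a lattice in a crystalline representation with Hodge-Tate weights in $[0,n-1]$.
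\end{cor}

\begin{proof}
Define $K_1$ and $P$ as in the last proof, and let $\Delta_1$ be the geometric Galois group of $K_1$. Choose a $P$-stable composition series of $\overline T$ with trivial quotients $\cO/\varpi$. Lifting generators of these quotients gives a surjection $q:\cO^n\to\overline T$.

Let $H\subset U_n(\cO)$ be the stabilizer of $\Ker q$. It is a pro-$p$ group, and its image in $\mathrm{Aut}(\overline T)$ contains $P$. Since $\mathrm{cd}_p\Delta_1\leq1$, the action of $\Delta_1$ lifts to a continuous homomorphism $\Delta_1\to H$ \cite[I, \S3.4]{Ser97}.

Apply Thm. \ref{thmunip} to its reduction modulo $\varpi^n$. We get a crystalline action on $\cO^n$ for which $q$ is $\Delta_1$-equivariant. So $q$ is equivariant over some $K_1F'$. Now induce along the unramified extension $K_1F'/KF'$. This preserves crystallinity and the set of Hodge-Tate weights, and the induced lattice surjects onto $\overline T$.
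\end{proof}

\subsection{Local systems on curves}\label{sec53}

Let $\mathfrak X$ be a smooth $p$-adic formal curve over $\cO_F$ with geometrically connected special fibre. Let $\cO_K$ be its completed local ring at the generic point of the special fibre. An \'etale local system on the generic fibre $\mathfrak X_\eta$ gives a representation of $G_K$.

\begin{theorem}\label{thmrel}
Let $\overline{\mathbb L}$ be an \'etale local system of free $\cO/\varpi^m$-modules of rank $n$ on $\mathfrak X_\eta$.
\begin{enumerate}
\item Suppose $\Delta$ acts through $U_n(\cO/\varpi^m)$ in some basis. Then there exist a finite extension $F'/F$, a dense affine open $\mathfrak U\subset\mathfrak X_{\cO_{F'}}$, and a crystalline $\cO$-local system $\mathbb L$ on $\mathfrak U_\eta$ with Hodge-Tate weights $0,\dots,n-1$, such that $\mathbb L/\varpi^m\simeq\overline{\mathbb L}|_{\mathfrak U_\eta}$.
\item If $m=1$, the same holds for every $\overline{\mathbb L}$, with $\mathfrak U\to\mathfrak X_{\cO_{F'}}$ \'etale of generic degree prime to $p$.
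\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $z$ to be a local coordinate on $\mathfrak X$. Let $T\subset V$ be the lift given by Thm. \ref{thmunip}, and enlarge $F$ so that $T/\varpi^m\simeq\overline{\mathbb L}$ as representations of $G_K$. The rings $A=R\otimes_{W(k_F)}\cO_F$, with $R$ as in Notation \ref{notdagger}, are cofinal among the rings of dense affine opens of $\mathfrak X$.

By Def. \ref{defflag}, the Fontaine module of $V$ descends, for some $A$, to a filtered $F$-isocrystal $\mathcal D$ on $\mathfrak U=\mathrm{Spf}\,A$. It is an iterated extension of the filtered $F$-isocrystals of Tate twists of $E$.

A filtered $F$-isocrystal defines, functorially and exactly, a vector bundle on the Fargues-Fontaine curve of each affinoid perfectoid object of the pro-\'etale site of $\mathfrak U_\eta$. The bundles attached to $\mathcal D$ are iterated extensions of bundles which are pointwise semistable of slope $0$, so they have the same property. Such bundles are equivalent to $\Qp$-local systems \cite[\S8]{KL15}. Hence $\mathcal D$ is associated with a crystalline $E$-local system $\mathbb V$ on $\mathfrak U_\eta$.

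As $\mathbb V$ is an iterated extension of Tate twists on a quasi-compact space, it has a lattice. So it is a continuous representation of $\pi_1(A[1/p])$. Its restriction to $G_K$ is crystalline with the same Fontaine module as $V$. By Thm. \ref{thmbrinon}, we can identify it with $V$.

Consider the elements of $\pi_1(A[1/p])$ which preserve $T$ and respect the isomorphism $T/\varpi^m\simeq\overline{\mathbb L}$. They form an open subgroup containing the image of $G_K$. Since $K^\dagger$ is henselian with completion $K$, we have
$$G_K=G_{K^\dagger}=\varprojlim_{A'}\pi_1(A'[1/p]).$$
By compactness, this open subgroup contains the image of some $\pi_1(A'[1/p])$. Replace $\mathfrak U$ by $\mathrm{Spf}\,A'$, and let $\mathbb L$ be given by $T$.

(2) The unramified extension $K_1$ in the proof of Thm. \ref{thmmodp} is the field attached to a formal curve \'etale over $\mathfrak X$, after enlarging $F$. Apply (1) to this curve.
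\end{proof}

\section{An obstruction in higher dimension}\label{sec6}

In this section $d\geq2$. We recall the relation between arithmetic and geometric Sen operators, and exhibit a representation of $\Delta$ near which this relation cannot hold.

\subsection{Sen operators}

Put $K_\infty=K(\mu_{p^\infty},z_1^{1/p^\infty},\dots,z_d^{1/p^\infty})$ and $L_\infty=LK_\infty$. The group $\Gamma=\Gal(L_\infty/L)$ is isomorphic to $\Zp^d$. Let $\gamma_1,\dots,\gamma_d$ be its basis dual to the Kummer classes of $z_1,\dots,z_d$.

The residues of the $z_i$ form a $p$-basis of the residue field of $L$. So $\widehat L_\infty$ is perfectoid, and the monomials $z^\alpha$, for $\alpha\in(\mathbb Z[1/p]\cap[0,1))^d$, form an orthonormal basis of $\widehat L_\infty$ over $\widehat L$.

\begin{theorem}\label{thmsen}
\cite{Bri03}
Let $W$ be a finite dimensional $C$-vector space with a continuous semi-linear action of $G_K$. There is a $G_K$-stable $K_\infty$-subspace $W_\infty\subset W^{G_{K_\infty}}$ with $C\otimes_{K_\infty}W_\infty=W$. It carries $K_\infty$-linear operators $\Theta,\theta_1,\dots,\theta_d$ such that:
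\begin{enumerate}
\item $[\theta_i,\theta_j]=0$ and $[\Theta,\theta_i]=\theta_i$; in particular, each $\theta_i$ is nilpotent;
\item for each $v\in W_\infty$, we have $\prod\gamma_i^{a_i}\cdot v=\exp(\sum a_i\theta_i)v$ for all sufficiently small $a\in\Zp^d$.
\end{enumerate}
\end{theorem}

We extend these operators $C$-linearly to $W$. The operators $\prod\gamma_i^{a_i}\cdot\exp(-\sum a_i\theta_i)$ define a semi-linear action of $\Gamma$ on $L_\infty\otimes_{K_\infty}W_\infty$ with open stabilizers. Take its invariants, using Hilbert's Theorem 90, and extend scalars from $L$ to $\widehat L$. We obtain an $\widehat L$-subspace
\begin{equation}\label{eqM}
M\subset W^{G_{L_\infty}},\qquad C\otimes_{\widehat L}M=W,
\end{equation}
which is stable under the $\theta_i$, and on which $\gamma_i$ acts by $\exp\theta_i$.

\subsection{A representation with no lift}

Let $N$ be the upper triangular nilpotent Jordan block of size $3$. Define $\rho_0:\Delta\to\Gamma\to U_3(\Zp)$ by
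$$\gamma_1\mapsto1+N,\qquad\gamma_2\mapsto1+N^2,\qquad\gamma_i\mapsto1\quad(i>2).$$

\begin{theorem}\label{thmobs}
Let $m=1$ if $p\geq7$, and let $m=7$ if $p\leq5$. Let $K'\subset L^{\ur}$ be a finite extension of $K$. There is no continuous $\rho:G_{K'}\to\GL_3(\cO)$ with $\rho\equiv\rho_0\pmod{p^m}$ on $\Delta\cap G_{K'}$.
\end{theorem}

\begin{proof}
Suppose $\rho$ exists. After enlarging $F$ and $K'$ by constants, $K'/F$ is adapted, and the $z_i$ still lift a separating transcendence basis. So we may assume $K'=K$ and $E\subset F$.

Let $W=C^3$, with the supremum norm and the isometric action $\sigma\ast v=\rho(\sigma)\sigma(v)$. Let $M\subset W$ be as in \eqref{eqM}. By the choice of $m$, there is a rational number $m'<m$ such that
$$q_0:=|p|^{m'-5/(p-1)}<|2|.$$

\textbf{Step 1:} \emph{Every $v\in M$ of norm $1$ lies within distance $q_0$ of $\widehat L^3$.}

For $\sigma\in G_{L_\infty}$, we have $\sigma\ast v=v$ and $\rho(\sigma)\equiv1\pmod{p^m}$. So $\sigma(v)\equiv v\pmod{p^m}$. By almost purity, $H^1(G_{L_\infty},\cO_C)$ is killed by $\fm_{L_\infty}$. Hence there is
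$$v'=\sum_\alpha v_\alpha z^\alpha\in\widehat L_\infty^3,\qquad v_\alpha\in\widehat L^3,$$
with $\|v-v'\|\leq|p|^{m'}$.

As $\gamma_i$ is unipotent on $M$, we have $(\gamma_i-1)^3\ast v=0$. It follows that
$$\|(\rho_0(\gamma_i)\gamma_i-1)^3v'\|\leq|p|^{m'}.$$
Suppose $\alpha\neq0$, and choose $i$ with $\alpha_i\neq0$. Then $\gamma_iz^\alpha=\zeta z^\alpha$ for a $p$-power root of unity $\zeta\neq1$. On the $\alpha$-component, the operator above is $(\zeta-1+\zeta N_i)^3$, where $N_i=\rho_0(\gamma_i)-1$. Since $N_i^3=0$, the binomial expansion shows that its inverse has norm at most
$$|\zeta-1|^{-5}\leq|p|^{-5/(p-1)}.$$
So $\|v_\alpha\|\leq q_0$ for all $\alpha\neq0$, and therefore $\|v-v_0\|\leq q_0$.

\medskip
\textbf{Step 2:} \emph{The action of $\Gamma$ on $M$ is close to $\rho_0$.}

Choose $0<\nu<1$ with $q:=q_0/\nu<|2|$. The finite dimensional normed $\widehat L$-space $M$ has a basis $w_1,w_2,w_3$ of vectors of norm $1$ such that $\|\sum a_iw_i\|\geq\nu\max|a_i|$ for all $a_i\in\widehat L$. Here we use $|\widehat L^\times|=|C^\times|$.

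Let $\Phi:M\to\widehat L^3$ be the linear map sending each $w_i$ to an approximation given by Step 1. Then $\|v-\Phi v\|\leq q\|v\|$ for all $v\in M$. So $\Phi$ is an isometry, and it is bijective by dimension.

Put $g_i=\Phi\exp(\theta_i)\Phi^{-1}$. If $\sigma\in\Delta$ lifts $\gamma_i$, then
$$g_i\Phi v=\Phi(\sigma\ast v),\qquad\sigma\ast\Phi v=\rho(\sigma)\Phi v.$$
Both vectors lie within $q\|v\|$ of $\sigma\ast v$. Since $|p|^m\leq q$, we conclude that
\begin{equation}\label{eqnear}
\|g_i-\rho_0(\gamma_i)\|\leq q.
\end{equation}

\textbf{Step 3:} \emph{A contradiction.}

Identify $M$ with $\widehat L^3$ via $\Phi$, and put $X=g_1-1$. It is nilpotent, and $\|X-N\|\leq q<1$. So $1,X,X^2$ are orthonormal, and they span the centralizer of $X$. As $g_2-1$ is nilpotent and commutes with $X$, we can write
$$g_2-1=aX+cX^2.$$
By \eqref{eqnear}, $\|aX+(c-1)X^2\|\leq q$. Hence $|a|\leq q<|2|$ and $|c|=1$. Taking logarithms gives
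$$\theta_2=a\theta_1+c'\theta_1^2,\qquad c'=c+\frac{a-a^2}{2}\neq0,\qquad\theta_1^2=X^2\neq0.$$
This identity extends $C$-linearly to $W$. Take its commutator with $\Theta$. By Thm. \ref{thmsen}(1), we get
$$\theta_2=a\theta_1+2c'\theta_1^2.$$
So $c'\theta_1^2=0$, which is a contradiction.
\end{proof}

Thm. \ref{thm3} follows by taking $\rhobar=\rho_0\bmod p^m$. If $p\geq7$ and $\mu_p\subset K$, then this $\rhobar$ extends to a representation of $G_K$ with splitting field $K(z_1^{1/p},z_2^{1/p})$. So Thm. \ref{thm1} fails for every $d\geq2$ and $p\geq7$, already for $n=3$ and $\FF=\FF_p$.

\begin{thebibliography}{DLMS24}

\bibitem[Bri03]{Bri03}
O.~Brinon.
\newblock Une g\'en\'eralisation de la th\'eorie de Sen.
\newblock {\em Math. Ann.}, 327:793--813, 2003.

\bibitem[Bri06]{Bri06}
O.~Brinon.
\newblock Repr\'esentations cristallines dans le cas d'un corps r\'esiduel imparfait.
\newblock {\em Ann. Inst. Fourier}, 56(4):919--999, 2006.

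\bibitem[BS23]{BS23}
B.~Bhatt and P.~Scholze.
\newblock Prismatic $F$-crystals and crystalline Galois representations.
\newblock {\em Camb. J. Math.}, 11, 2023.

\bibitem[BT08]{BT08}
O.~Brinon and F.~Trihan.
\newblock Repr\'esentations cristallines et $F$-cristaux: le cas d'un corps r\'esiduel imparfait.
\newblock {\em Rend. Semin. Mat. Univ. Padova}, 119:141--171, 2008.

\bibitem[CDF24]{CDF24}
A.~Conti, C.~Demarche, and M.~Florence.
\newblock Lifting Galois representations via Kummer flags.
\newblock arXiv:2403.08888.

\bibitem[Col12]{Col12}
P.~Colmez.
\newblock Une construction de $\mathbf B_{\mathrm{dR}}^+$.
\newblock {\em Rend. Semin. Mat. Univ. Padova}, 128:109--130, 2012.

\bibitem[dJ01]{dJ01}
A.~J. de Jong.
\newblock A conjecture on arithmetic fundamental groups.
\newblock {\em Israel J. Math.}, 121:61--84, 2001.

\bibitem[DLMS24]{DLMS24}
H.~Du, T.~Liu, Y.~S. Moon, and K.~Shimizu.
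\newblock Completed prismatic $F$-crystals and crystalline $\Zp$-local systems.
\newblock {\em Compos. Math.}, 160, 2024.

\bibitem[DMY26]{DMY26}
H.~Diao, Y.~S. Moon, and Z.~Yao.
\newblock A $p$-adic monodromy theorem for curves.
\newblock arXiv:2609.11106.

\bibitem[Du26]{Du26}
H.~Du.
\newblock $p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy.
\newblock arXiv:2612.02411.

\bibitem[EG23]{EG23}
M.~Emerton and T.~Gee.
\newblock {\em Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}.
\newblock Ann. of Math. Studies 215, Princeton University Press, 2023.

\bibitem[EK23]{EK23}
H.~Esnault and M.~Kerz.
\newblock Local systems with quasi-unipotent monodromy at infinity are dense.
\newblock {\em Israel J. Math.}, 257, 2023.

\bibitem[Epp73]{Epp73}
H.~Epp.
\newblock Eliminating wild ramification.
\newblock {\em Invent. Math.}, 19:235--249, 1973.

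\bibitem[Gao20]{Gao20}
H.~Gao.
\newblock Integral $p$-adic Hodge theory in the imperfect residue field case.
\newblock arXiv preprint, July 2020.

\bibitem[GL20]{GL20}
H.~Gao and T.~Liu.
\newblock Loose crystalline lifts and overconvergence of \'etale $(\varphi,\tau)$-modules.
\newblock {\em Amer. J. Math.}, 142, 2020.

\bibitem[GR24]{GR24}
H.~Guo and E.~Reinecke.
\newblock A prismatic approach to crystalline local systems.
\newblock {\em Invent. Math.}, 236, 2024.

\bibitem[KL15]{KL15}
K.~S. Kedlaya and R.~Liu.
\newblock Relative $p$-adic Hodge theory: foundations.
\newblock {\em Ast\'erisque}, 371, 2015.

\bibitem[KLa20]{KLa20}
C.~Khare and M.~Larsen.
\newblock Liftable groups, negligible cohomology and Heisenberg representations.
\newblock arXiv:2009.01301.

\bibitem[Lif26]{Lif26}
{\em Lifting representations of fundamental groups}.
\newblock arXiv:2612.12479.

\bibitem[LL24]{LL24}
A.~Landesman and D.~Litt.
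\newblock Canonical representations of surface groups.
\newblock {\em Ann. of Math. (2)}, 199, 2024.

\bibitem[MS26]{MS26}
A.~Merkurjev and F.~Scavia.
\newblock Galois representations modulo $p$ that do not lift modulo $p^2$.
\newblock {\em J. Amer. Math. Soc.}, 39(1):73--94, 2026.

\bibitem[Pet23]{Pet23}
A.~Petrov.
\newblock Geometrically irreducible $p$-adic local systems are de Rham up to a twist.
\newblock {\em Duke Math. J.}, 172, 2023.

\bibitem[Pon24]{Pon24}
G.~Ponsinet.
\newblock Bloch-Kato groups over perfectoid fields and Galois theory of $p$-adic periods.
\newblock arXiv:2412.00227.

\bibitem[Ser97]{Ser97}
J.-P. Serre.
\newblock {\em Galois cohomology}.
\newblock Springer, 1997.

\bibitem[Sta]{Sta}
The Stacks Project Authors.
\newblock {\em The Stacks Project}.

\end{thebibliography}

\end{document}
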